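\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\td}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\omh}{\hat{\omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Qh}{\hat{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Causality and existence of supersymmetric solitons and black holes in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an asymptotically flat, multi-centred, supersymmetric solution of five-dimensional minimal supergravity is smooth and free of closed timelike curves if and only if an explicit finite matrix is positive definite. Its domain of outer communication is then globally hyperbolic. The number of horizons and bubbles is arbitrary, and the centres need not be collinear. The known classification theorems for solutions with one or two axial symmetries give only necessary conditions, which we show are not sufficient; our criterion turns them into equivalences. We deduce that every rod structure allowed by supersymmetry is realised, and that its moduli space is a manifold of the dimension conjectured by Breunh\"older and Lucietti. The method also proves the Abelian case of a conjecture of \'Avila, Ram\'irez and Ruip\'erez on three-charge solitons.
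\end{abstract}

\tableofcontents

\section{Introduction}

A classification of stationary black holes has two halves. One must show that every solution belongs to a certain list, and one must decide which members of the list are regular spacetimes. In four-dimensional electrovacuum the second half amounts to one inequality on the Kerr--Newman parameters. In five dimensions the horizon and its exterior can have complicated topology, and existence becomes a serious problem in its own right~\cite{HI}.

The most detailed results concern supersymmetric solutions of minimal supergravity. Those with a Gibbons--Hawking base are built from four harmonic functions $H,K,L,M$ on $\R^3$~\cite{GGHPR}. Functions with finitely many simple poles, or centres, give spherical black holes~\cite{BMPV}, black rings~\cite{EEMR,GG}, black lenses~\cite{lens,TN} and bubbling solitons~\cite{BW,BGL}. Breunh\"older and Lucietti~\cite{BL} proved that every asymptotically flat, supersymmetric and biaxisymmetric solution with a globally hyperbolic domain of outer communication (DOC) has this form, with collinear centres. Katona and Lucietti~\cite{KL} reached the same conclusion, without collinearity, from a single axial symmetry preserving the Killing spinor. Both papers list the conditions on the parameters that regularity near each centre requires.

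The converse has remained open. For the metric to be smooth and stably causal between the centres one asks that
\begin{equation}\label{global}
K^2+HL>0\,,\qquad g^{tt}<0
\end{equation}
at every other point of $\R^3$. It was suggested in~\cite{BL} that \eqref{global} follows from the local conditions. The same authors later noticed that the local conditions permit negative mass. For three centres and one horizon they conjectured, on numerical evidence, that it is enough to add positivity of the mass~\cite{BL2}. In~\cite{KL} the first inequality of \eqref{global} is kept as a separate pointwise condition, and stable causality and global hyperbolicity are left as open questions. Recent work continues to impose causality point by point~\cite{ST}. In consequence it has not been known which rod structures occur, and the formula of~\cite{BL} for the dimension of the moduli space has been a conjecture.

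The closest precursor of our result is due to \'Avila, Ram\'irez and Ruip\'erez~\cite{ARR}. They wrote the bubble equations of three-charge solitons as a linear system for one set of fluxes. They then conjectured that closed timelike curves (CTC) are absent exactly when the matrix of this system is positive definite, and supported this with an analysis of two centres and with numerical tests. We will find the matrix that plays this role in the presence of horizons and prove that it decides the problem. Precise versions of the following statement appear as Theorems~\ref{thm:class} and~\ref{thm:moduli}.

\begin{theorem}
Consider an asymptotically flat multi-centred solution of minimal supergravity whose centres are $k$ fixed points of the axial symmetry and $l$ horizons. It is smooth and free of CTC outside the horizons if and only if a symmetric matrix $\Qh$ of size $k+2l$, given explicitly in terms of the parameters, is positive definite. In that case the DOC is globally hyperbolic. For every rod structure allowed by~\cite{BL}, the biaxisymmetric solutions with this property form a nonempty manifold of dimension $k+3l-1$.
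\end{theorem}

The inequalities previously imposed at the fixed points say that certain diagonal entries of $\Qh$ are positive, and the mass is one further value of its quadratic form. These conditions do not suffice. We give a solution with two horizons and positive mass which meets all the conditions on the parameters in~\cite{BL,KL}, including $K^2+HL>0$, and which contains CTC.

The proof rests on two identities. The inequalities \eqref{global} say that a certain Hermitian $2\times2$ matrix is positive at each point of $\R^3$. The first identity writes this matrix as a nonnegative term plus the contraction of $\Qh$ with a positive definite kernel, which gives sufficiency. The second writes the quadratic form of $\Qh$ as an integral over $\R^3$. By the coarea formula this integral can be negative only if some loop in $\R^3$ lifts to a CTC, which gives necessity. Finally, a principal submatrix of $\Qh$ is a Jacobian of the bubble equations. This yields the dimension of the moduli space and lets us build solutions by adding centres inductively.

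Section~\ref{sec:sol} recalls the multi-centred solutions and defines $\Qh$. Sufficiency and necessity are proved in sections~\ref{sec:suff} and~\ref{sec:nec}. Section~\ref{sec:mod} contains the classification and existence theorems and the extension to three-charge solitons. Section~\ref{sec:dis} lists some remaining questions.

\section{Multi-centred solutions in five dimensions}\label{sec:sol}

\subsection{Gibbons--Hawking form and known constraints}

We use the conventions of~\cite{BL}. With $\theta=\td\psi+\chi$ and $\psi\sim\psi+4\pi$, the fields are
\begin{equation}\label{fields}
\td s^2=-f^2(\td t+\omega)^2+f^{-1}\big(H^{-1}\theta^2+H\,\td x\cdot\td x\big)\,,\qquad
F=\tfrac{\sqrt3}{2}\,\td\big[f(\td t+\omega)-KH^{-1}\theta-\xi\big]\,,
\end{equation}
where $\star_3\td\chi=\td H$, $\star_3\td\xi=-\td K$, and
\begin{gather}
f^{-1}=L+\frac{K^2}{H}\,,\qquad \omega=\omega_\psi\theta+\omh\,,\qquad
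\omega_\psi=M+\frac{3KL}{2H}+\frac{K^3}{H^2}\,,\\
\star_3\td\omh=H\td M-M\td H+\tfrac32(K\td L-L\td K)\,.\label{curl}
\end{gather}
We identify vectors and 1-forms on $\R^3$. Define
\begin{equation}
D=K^2+HL\,,\qquad \I=HL^3+\tfrac34K^2L^2-H^2M^2-3HKLM-2K^3M\,.
\end{equation}
In terms of $\tau=\td t+\omh$ the metric is
\begin{equation}\label{metric}
\td s^2=g_{tt}\tau^2+2g_{t\psi}\tau\theta+g_{\psi\psi}\theta^2+D\,\td x\cdot\td x\,,\qquad
g_{\psi\psi}=\frac{\I}{D^2}\,,\qquad g_{tt}g_{\psi\psi}-g_{t\psi}^2=-\frac1D\,.
\end{equation}
It is smooth and Lorentzian wherever $D>0$, including at zeros of $H$, and
\begin{equation}\label{gtt}
g^{tt}=-D^{-1}\big(\I-|\omh|^2\big)\,.
\end{equation}
The solution is unchanged by the gauge transformations
\begin{equation}\label{gauge}
T_c:(H,K,L,M)\mapsto\big(H,\;K+cH,\;L-2cK-c^2H,\;M-\tfrac32cL+\tfrac32c^2K+\tfrac12c^3H\big)\,.
\end{equation}

Let $x_1,\dots,x_n$ be distinct points of $\R^3$, let $\Omega$ be their complement, and put $r_i=|x-x_i|$ and $r_{ij}=|x_i-x_j|$. The indices $i,j$ run from $1$ to $n$. The indices $a,b$ run from $0$ to $n$, where $0$ labels the constant terms and we set $r_0=r_{i0}=1$. The harmonic functions are
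\begin{equation}\label{harm}
(H,K,L,M)=\sum_a\frac{(h_a,k_a,\ell_a,m_a)}{r_a}\,,\qquad (h_0,k_0,\ell_0,m_0)=(0,0,1,m)\,.
\end{equation}
We write $\I_i$ for the quartic $\I$ evaluated on $(h_i,k_i,\ell_i,m_i)$, and
\begin{equation}
\sigma_{ab}=h_am_b-m_ah_b+\tfrac32(k_a\ell_b-\ell_ak_b)\,.
\end{equation}

\begin{definition}\label{def:conf}
A \emph{configuration} is a set of functions \eqref{harm} with $\sum_ih_i=1$ which obeys the bubble equations~\cite{Denef,BW,BGL}
\begin{equation}\label{bubble}
B_i\equiv\sum_{b\neq i}\frac{\sigma_{ib}}{r_{ib}}=0\,,\qquad i=1,\dots,n\,,
\end{equation}
and in which each centre is one of the following:
\begin{enumerate}
\item a \emph{fixed point}, with $h_i=\pm1$ and $(k_i,\ell_i,m_i)=h_i(\kappa_i,-\kappa_i^2,\frac12\kappa_i^3)$ for some $\kappa_i\in\R$;
\item a \emph{horizon}, with $h_i\in\mathbb{Z}$ and $\I_i>0$.
\end{enumerate}
In a \emph{relaxed} configuration the $h_i$ may be any real numbers, nonzero at the fixed points. We denote the numbers of fixed points and horizons by $k$ and $l$.
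\end{definition}

The sum of the equations \eqref{bubble} is the usual asymptotic condition $m=-\frac32\sum_ik_i$. Given a configuration, let $\Sigma$ be the circle bundle over $\Omega$ with connection $\theta$, with one point added over each fixed point.

We call a solution of minimal supergravity \emph{regular} if it satisfies Assumptions 1 and 2 of~\cite{KL}, which are as follows. There is a global Killing spinor, and its Killing field $V$ is complete. The DOC is globally hyperbolic and asymptotically flat, with $V$ as stationary Killing field. Some Cauchy surface consists of a compact set, the flat end, and finitely many asymptotically cylindrical ends, one for each horizon component. Horizon cross-sections are compact, and the fields are smooth on and outside the horizon. Finally, a $U(1)$ isometry preserves $F$ and the spinor, and at each point of the DOC some combination of its generator and $V$ is timelike. We rely on the following result, which is Theorem~3 and section~3 of~\cite{KL} and was first obtained in~\cite{BL} under biaxial symmetry.

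\begin{theorem}[\cite{BL,KL}]\label{thm:known}
Every regular solution arises from a configuration for which $D>0$ on $\Omega$ and, at each fixed point,
\begin{equation}\label{fpineq}
h_i+\sum_{j\neq i}\frac{2k_ik_j+h_i\ell_j+\ell_ih_j}{r_{ij}}>0\,.
\end{equation}
For biaxisymmetric solutions the centres are collinear. Conversely, a configuration obeying these inequalities defines a smooth asymptotically flat solution on $\R\times\Sigma$. At each horizon centre it extends through a smooth horizon, with cross-section $S^1\times S^2$ if $h_i=0$ and $L(|h_i|,1)$ otherwise.
\end{theorem}

The converse statement says nothing about the causal structure of $\R\times\Sigma$. This is the gap we will close.

\subsection{The bubble matrix}

Let $E$ be a three-dimensional vector space with the inner product of signature $(2,1)$
\begin{equation}
\ip{A}{A'}=A_2A_2'+\tfrac12(A_1A_3'+A_3A_1')\,,
\end{equation}
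and collect the harmonic functions into two $E$-valued maps,
\begin{equation}
X=(H,K,L)=\sum_a\frac{X_a}{r_a}\,,\qquad Y=(-K,L,2M)=\sum_a\frac{Y_a}{r_a}\,.
\end{equation}
We also write $(\Gamma^1,\Gamma^2)=(X,Y)$ and $v\Gamma=v_1X+v_2Y$ for $v\in\R^2$, and likewise for the coefficients $\Gamma_a$. Let $W^{AB}=\ip{\Gamma^A}{\Gamma^B}$ be the Gram matrix. Direct expansion gives
\begin{equation}\label{gram}
W=\begin{pmatrix}D&HM+\frac12KL\\ HM+\frac12KL&L^2-2KM\end{pmatrix},\qquad
\det W=\I\,,\qquad \nabla\times\omh=\ip{X}{\nabla Y}-\ip{Y}{\nabla X}\,.
\end{equation}
Writing the quartic invariant as a Gram determinant is familiar from the entropy of four-dimensional black holes, see e.g.~\cite{BKRSW}. The matrices $W_{ab}^{AB}=\ip{\Gamma_a^A}{\Gamma_b^B}$ are
\begin{equation}\label{Wab}
W_{ab}=\begin{pmatrix}k_ak_b+\frac12(h_a\ell_b+\ell_ah_b)&h_am_b+k_a\ell_b-\frac12\ell_ak_b\\[2pt]
m_ah_b+\ell_ak_b-\frac12k_a\ell_b&\ell_a\ell_b-k_am_b-m_ak_b\end{pmatrix},
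\end{equation}
and they satisfy
\begin{equation}\label{Wprops}
W=\sum_{a,b}\frac{W_{ab}}{r_ar_b}\,,\qquad W_{ba}=W_{ab}^T\,,\qquad W_{ab}-W_{ba}=\sigma_{ab}J\,,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Every $W_{aa}$ is positive semidefinite. Indeed $W_{00}=\mathrm{diag}(0,1)$. At a fixed point $X_i$ is null and $Y_i=-\kappa_iX_i$, so $W_{ii}=0$. At a horizon $\det W_{ii}=\I_i>0$, and since $E$ contains no negative definite plane, $W_{ii}>0$.

\begin{definition}
The \emph{bubble matrix} $Q$ is the $2n\times2n$ matrix with $2\times 2$ blocks
\begin{equation}\label{Q}
Q_{ij}=-\frac{W_{ij}}{r_{ij}}\quad(i\neq j)\,,\qquad Q_{ii}=\sum_{b\neq i}\frac{W_{ib}}{r_{ib}}\,.
\end{equation}
The \emph{reduced bubble matrix} $\Qh$, of size $k+2l$, is obtained by deleting the second row and column belonging to each fixed point.
\end{definition}

Since $Q_{ii}-Q_{ii}^T=B_iJ$, the bubble equations say exactly that $Q$ is symmetric. Its quadratic form, on $u=(u_1,\dots,u_n)$ with $u_i\in\R^2$, is
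\begin{equation}\label{Qform}
Q(u)=\sum_i\sum_{b\neq i}\frac{\ip{u_i\Gamma_i}{(u_i-u_b)\Gamma_b}}{r_{ib}}\,,\qquad u_0\equiv0\,.
\end{equation}

\noindent{\bf Remarks}
\begin{enumerate}
\item At a fixed point, $u_i=(\kappa_i,1)$ has $u_i\Gamma_i=0$ and so gives a vector in the kernel of $Q$. Hence $Q$ is congruent to the direct sum of $\Qh$ and a $k\times k$ zero matrix. In particular $Q\geq0$ if and only if $\Qh\geq0$.
\item The transformation $T_c$ sends $(X,Y)$ to $(R_cX,R_c(Y-cX))$, where $R_c$ is an isometry of $E$. It therefore preserves $\sigma_{ab}$ and $\I_i$ and changes $Q$ by a congruence. The signature of $\Qh$ is gauge invariant.
\item The left side of \eqref{fpineq} equals $2Q_{ii}^{11}$. In the gauge $m=0$ the mass is $3\pi\sum_i\ell_i$~\cite{BL}, which is $3\pi Q(u)$ with every $u_i=(0,1)$.
\end{enumerate}

\section{Stable causality}\label{sec:suff}

\subsection{A choice of time coordinate}

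Equation \eqref{curl} fixes $\omh$ up to a gradient, which can be absorbed into $t$. It is standard to solve it as a sum over pairs of centres~\cite{BD,BWrev}. We need the solution in the following form. Let
\begin{equation}
n_i=\frac{x-x_i}{r_i}\,,\qquad p_{ij}=r_i+r_j+r_{ij}\,.
\end{equation}
The cosine rule gives, for all $i,j$ including $i=j$,
\begin{equation}\label{cosine}
\frac{2(1+n_i\cdot n_j)}{p_{ij}}=\frac1{r_i}+\frac1{r_j}-\frac{r_{ij}}{r_ir_j}\,.
\end{equation}

\begin{lemma}\label{lem:omega}
For any relaxed configuration,
\begin{equation}\label{omega}
\omh=\sum_{i<j}\frac{\sigma_{ij}}{r_{ij}}\,\frac{2\,n_i\times n_j}{p_{ij}}
\end{equation}
is a smooth bounded solution of \eqref{curl} on $\Omega$, and is $O(|x|^{-2})$ at infinity. For a configuration, the resulting 1-form $\omega$ is smooth on $\Sigma$ near each fixed point and vanishes at that point.
\end{lemma}

\begin{proof}
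Smoothness on $\Omega$, boundedness and decay can be read off from \eqref{omega}. For $i\neq j$, with $\mu=n_i\cdot n_j$, we have
\begin{equation*}
\nabla\times(n_i\times n_j)=\Big(\frac1{r_j}-\frac\mu{r_i}\Big)n_i-\Big(\frac1{r_i}-\frac\mu{r_j}\Big)n_j\,,\qquad
\nabla p_{ij}\times(n_i\times n_j)=(1+\mu)(n_i-n_j)\,.
\end{equation*}
Eliminating $\mu$ with \eqref{cosine} gives
\begin{equation*}
\nabla\times\frac{2\,n_i\times n_j}{p_{ij}}=\Big(\frac{r_{ij}}{r_i}-1\Big)\nabla\frac1{r_j}-\Big(\frac{r_{ij}}{r_j}-1\Big)\nabla\frac1{r_i}\,.
\end{equation*}
Thus $\nabla\times\omh=\sum_{i\neq j}\sigma_{ij}(r_i^{-1}-r_{ij}^{-1})\nabla r_j^{-1}$. The equation $B_j=0$ reads $-\sum_{i\neq j}\sigma_{ij}/r_{ij}=\sigma_{0j}$, so $\nabla\times\omh=\sum_{a,b}\sigma_{ab}\,r_a^{-1}\nabla r_b^{-1}$. This is \eqref{curl}.

Now place a fixed point $x_i$ at the origin and use the gauge $\kappa_i=0$. Then $K,L,M$ are smooth near the origin and $\sigma_{ib}=h_im_b$. Write $\theta=\theta_0+\tilde\chi$, where $\star_3\td\theta_0=\td(h_i/r_i)$ and $\tilde\chi$ is smooth in $x$. The smooth structure of $\Sigma$ is that of the flat metric $r_i\theta_0^2+r_i^{-1}\td x\cdot\td x$ on $\R^4$. In its Cartesian coordinates, $x$ and $r_i$ are quadratic polynomials, and the 1-forms
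\begin{equation*}
r_i\theta_0\,,\qquad \lambda^\alpha=x^\alpha\theta_0+h_i\,\epsilon_{\alpha\beta\gamma}n_i^\beta\,\td x^\gamma
\end{equation*}
have linear coefficients. Indeed, the first is dual to $\partial_\psi$, and $-\lambda^\alpha$ is the contraction of the dilation field $x^\beta\partial_\beta$ with the constant K\"ahler form $\theta_0\wedge\td x^\alpha-\frac{h_i}{2r_i}\epsilon_{\alpha\beta\gamma}\td x^\beta\wedge\td x^\gamma$.

The function $H^{-1}$, and hence $\omega_\psi-M$, is $r_i$ times a smooth function on $\R^4$. From $B_i=0$ and \eqref{cosine},
\begin{equation*}
M=\sum_{j\neq i}\frac{m_j}{r_{ij}}\,\frac{r_{ij}-r_j}{r_j}\,,\qquad
\frac{r_{ij}-r_j}{r_j}=-\frac{2\,x\cdot n_j}{p_{ij}}+r_i\Big(\frac1{r_j}-\frac2{p_{ij}}\Big)\,.
\end{equation*}
The pairs in \eqref{omega} that do not involve $i$ are smooth. Modulo smooth 1-forms we therefore obtain
\begin{equation*}
\omega\equiv M\theta_0+\sum_{j\neq i}\frac{2h_im_j}{r_{ij}p_{ij}}(n_i\times n_j)\cdot\td x
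\equiv-\sum_{j\neq i}\frac{2m_j}{r_{ij}p_{ij}}\,n_j^\alpha\lambda^\alpha\,,
\end{equation*}
which is smooth. Finally, $\omega$ is invariant under a circle action that fixes no nonzero covector at the origin, so it vanishes there.
\end{proof}

From now on $\omh$ is given by \eqref{omega}, and $t$ is the corresponding coordinate.

\subsection{A positive kernel}

For $x\in\Omega$ and a unit vector $e\in\R^3$, define the Hermitian $n\times n$ matrix
\begin{equation}\label{G}
G_{ij}=\frac{2\big(1+n_i\cdot n_j+\ii\,e\cdot(n_i\times n_j)\big)}{p_{ij}}\,.
\end{equation}
After the inversion $y_i=(x_i-x)/r_i^2$, its real part is the kernel $|y_i|+|y_j|-|y_i-y_j|$, whose positivity is classical~\cite{Schoenberg}. The imaginary part is what will control $\omh$.

\begin{lemma}\label{lem:kernel}
The matrix $G$ is positive definite, and for any relaxed configuration
\begin{equation}\label{identity1}
W-\ii\,(e\cdot\omh)J=\sum_a\frac{W_{aa}}{r_a^2}+\sum_{i,j}G_{ij}Q_{ij}\,.
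\end{equation}
\end{lemma}

\begin{proof}
For $s>0$ the function $\exp(-s|y|)$ on $\R^3$ has the strictly positive Fourier transform $8\pi s/(s^2+|q|^2)^2$. As the centres are distinct, the matrix $\exp(-sr_{ij})$ is positive definite. The same then holds for
\begin{equation*}
\frac1{p_{ij}}=\int_0^\infty \exp(-sr_i)\exp(-sr_{ij})\exp(-sr_j)\,\td s\,.
\end{equation*}
Take $e$ along the third axis and put $\zeta_i=n_i^1+\ii n_i^2$. Then $G_{ij}=2(1+n_i^3n_j^3+\bar\zeta_i\zeta_j)/p_{ij}$, which is the sum of a positive definite matrix and two positive semidefinite ones.

By \eqref{cosine}, the real part of $\sum G_{ij}Q_{ij}$ is
\begin{equation*}
\sum_i\frac1{r_i}\sum_j(Q_{ij}+Q_{ji})+\sum_{i\neq j}\frac{W_{ij}}{r_ir_j}\,.
\end{equation*}
The definition \eqref{Q} gives $\sum_jQ_{ij}=W_{i0}$, and symmetry of $Q$ then gives $\sum_jQ_{ji}=W_{0i}$. So the real part is $W-\sum_aW_{aa}/r_a^2$. For the imaginary part, $Q_{ij}-Q_{ji}=-\sigma_{ij}J/r_{ij}$ when $i\neq j$, and comparison with \eqref{omega} yields $-(e\cdot\omh)J$.
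\end{proof}

\begin{proposition}\label{prop:suff}
If a relaxed configuration has $Q\geq0$, then $D>0$ and $\I>|\omh|^2$ throughout $\Omega$.
\end{proposition}

\begin{proof}
Let $z\in\mathbb{C}^2$ be nonzero and put $q_{ij}=z^\dagger Q_{ij}z$. The matrix $q$ is Hermitian and positive semidefinite. By Lemma~\ref{lem:kernel}, $\sum G_{ij}q_{ij}=\mathrm{tr}(G^Tq)$ is nonnegative and vanishes only if $q=0$. Since all $W_{aa}\geq0$, equation \eqref{identity1} gives
\begin{equation*}
z^\dagger\big(W-\ii(e\cdot\omh)J\big)z\geq|z_2|^2+\mathrm{tr}(G^Tq)\,.
\end{equation*}
If $z_2=0$, then $\sum_{i,j}q_{ij}=|z_1|^2\sum_i\ip{X_i}{X_0}=\frac12|z_1|^2$, so $q\neq0$. The right side is therefore always positive, and $W-\ii(e\cdot\omh)J$ is positive definite. Its first diagonal entry is $D$ and its determinant is $\I-(e\cdot\omh)^2$. Choosing $e$ parallel to $\omh$ completes the proof.
\end{proof}

\subsection{Global hyperbolicity}

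\begin{lemma}\label{lem:cauchy}
If a configuration has $\Qh>0$, then it obeys the inequalities of Theorem~\ref{thm:known}, the function $t$ is smooth with timelike gradient on $\R\times\Sigma$, and its level sets are Cauchy surfaces.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:suff} gives $D>0$, and \eqref{fpineq} holds because the diagonal entries of $\Qh$ are positive. So Theorem~\ref{thm:known} applies. By Lemma~\ref{lem:omega}, our $t$ is a smooth coordinate at the fixed points and $g^{tt}=-f^{-2}<0$ there. Elsewhere $g^{tt}<0$ by \eqref{gtt} and Proposition~\ref{prop:suff}. Hence the spacetime is stably causal.

Completing the square in \eqref{metric} gives
\begin{equation}\label{square}
\td s^2=-\frac D\I\,\tau^2+D\,\td x\cdot\td x+g_{\psi\psi}\Big(\theta+\frac{g_{t\psi}}{g_{\psi\psi}}\tau\Big)^2\,.
\end{equation}
Over $\Omega$, a causal curve therefore obeys $|\dot t|\geq(\sqrt\I-|\omh|)|\dot x|$. The factor $\sqrt\I-|\omh|$ is asymptotic to $\sqrt{\I_i}/r_i^2$ at a horizon centre and to $|x|^{-1/2}$ at infinity. Both radial integrals diverge. A causal curve on which $t$ is bounded thus stays in a compact subset of $\R^3$ minus the horizon centres, and the preimage of such a set in $\Sigma$ is compact. In a stably causal spacetime, no future or past inextendible causal curve stays in a compact set. So $t$ takes every real value exactly once on each inextendible causal curve.
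\end{proof}

Because $\omh$ is bounded and $D\sim W_{ii}^{11}/r_i^2$ at a horizon centre, \eqref{metric} also shows that these Cauchy surfaces have an asymptotically cylindrical end at each horizon.

\section{Closed timelike curves}\label{sec:nec}

We now prove the converse. The absence of CTC does not by itself make $t$, or any other function, a time function. We therefore begin with a consequence that is independent of the choice of $t$.

\subsection{Loops in the base}

A \emph{test map} is a smooth map $v:\Omega\to\R^2$ which vanishes outside a large ball and equals a constant $u_i$ near each $x_i$. Define
\begin{equation}\label{energy}
\E(v)=\int_\Omega\Big(W^{AB}\nabla v_A\cdot\nabla v_B-2\,\omh\cdot(\nabla v_1\times\nabla v_2)\Big)\,\td^3x\,.
\end{equation}
Positive semidefinite $2\times2$ matrices obey $\mathrm{tr}(WS)\geq2\sqrt{\det W\det S}$. Hence, wherever $W\geq0$,
\begin{equation}\label{amgm}
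W^{AB}\nabla v_A\cdot\nabla v_B\geq2\sqrt\I\,|\nabla v_1\times\nabla v_2|\,.
\end{equation}
The first step below adapts the usual loop test for chronology of stationary spacetimes (see e.g.~\cite{Harris}) to include the circle fibre.

\begin{lemma}\label{lem:loops}
Suppose a configuration has $D>0$ on $\Omega$ and no CTC lying over $\Omega$. Then $W\geq0$ on $\Omega$, and $\E(v)\geq0$ for every test map.
\end{lemma}

\begin{proof}
The orbits of $\partial_\psi$ are closed, so $\I\geq0$ and hence $W\geq0$. The nonvanishing 1-form $\tau$ has norm $-\I/D\leq0$, so it defines a time orientation. We claim that every smooth oriented loop in $\Omega$ satisfies
\begin{equation}\label{loop}
\oint\omh\leq\oint\sqrt\I\,|\td x|\,.
\end{equation}
Suppose this fails for a loop $x(s)$. Choose a smooth function $\beta(s)>\sqrt\I\,|\dot x|$ with $\oint\beta\,\td s<\oint\omh$. Consider vectors which project to $\dot x$ and have $\tau$-component $\beta$. The $\theta$-components that make such a vector timelike form a nonempty open interval. This follows from \eqref{square} if $\I>0$, and from \eqref{metric} if $\I=0$, since then $g_{t\psi}\neq0$. A partition of unity gives a smooth choice in these intervals, and so a future directed timelike lift of the loop. Each circuit decreases $t$ by the same positive amount.

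The $(t,\psi)$ cylinder over the starting point is flat and Lorentzian, and its future timelike directions fill an open interval of slopes $\td\psi/\td t$. Any two of its points with sufficiently large difference in $t$ are therefore joined by a future directed timelike curve. Traversing the loop many times and returning along this cylinder produces a CTC. This proves \eqref{loop}.

Now let $v$ be a test map. By Sard's theorem, for almost every $y\in\R^2$ the set $v^{-1}(y)$ is a finite union of smooth loops in $\Omega$, which we orient along $\nabla v_1\times\nabla v_2$. By \eqref{amgm}, the coarea formula and \eqref{loop},
\begin{equation*}
\E(v)\geq2\int_{\R^2}\td^2y\oint_{v^{-1}(y)}\big(\sqrt\I\,|\td x|-\omh\big)\geq0\,.\qedhere
\end{equation*}
\end{proof}

\subsection{An integral formula for the bubble matrix}

\begin{lemma}\label{lem:energy}
Consider a relaxed configuration and a test map $v$ with values $u_i$ near the centres. Put $U=\sum_iu_i\Gamma_i/r_i$ and $\Phi=v\Gamma-U$. Then $\Phi$ is smooth on $\R^3$ and
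\begin{equation}\label{identity2}
4\pi Q(u)=\E(v)-\int_{\R^3}\ip{\partial_\alpha\Phi}{\partial_\alpha\Phi}\,\td^3x\,.
\end{equation}
\end{lemma}

\begin{proof}
Near $x_i$ the poles cancel and $\Phi=\sum_{b\neq i}(u_i-u_b)\Gamma_b/r_b$. Near infinity $\Phi=-U$. Thus $\Phi$ is smooth and decays, and $\Delta\Phi$ has compact support in $\Omega$, where it equals $\Delta(v\Gamma)$. Green's formula and \eqref{Qform} give
\begin{equation*}
\int\ip{U}{\Delta\Phi}=-4\pi\sum_i\ip{u_i\Gamma_i}{\Phi(x_i)}=-4\pi Q(u)\,.
\end{equation*}
Next, $\Delta(v\Gamma)=(\Delta v_B)\Gamma^B+2\nabla v_B\cdot\nabla\Gamma^B$. Integrating by parts and using \eqref{gram},
\begin{align*}
-\int_\Omega\ip{v\Gamma}{\Delta(v\Gamma)}
&=\int_\Omega W^{AB}\nabla v_A\cdot\nabla v_B+v_A\nabla v_B\cdot\big(\ip{\Gamma^B}{\nabla\Gamma^A}-\ip{\Gamma^A}{\nabla\Gamma^B}\big)\\
&=\int_\Omega W^{AB}\nabla v_A\cdot\nabla v_B+(v_2\nabla v_1-v_1\nabla v_2)\cdot(\nabla\times\omh)=\E(v)\,.
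\end{align*}
There are no boundary terms because $\nabla v$ has compact support in $\Omega$. The sum of the two results is $-\int\ip{\Phi}{\Delta\Phi}=\int\ip{\partial_\alpha\Phi}{\partial_\alpha\Phi}$.
\end{proof}

The last term of \eqref{identity2} has no definite sign. However, $E$ has exactly two positive directions and $v$ has two components, so we can choose $v$ to remove the positive part of $\Phi$.

\begin{proposition}\label{prop:nec}
Consider a relaxed configuration with $D>0$ on $\Omega$.
\begin{enumerate}
\item If $W\geq0$ on $\Omega$ and $\E(v)\geq0$ for every test map, then $Q\geq0$.
\item If $\I>|\omh|^2$ on $\Omega$, then $\Qh>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an orthogonal splitting $E=E_+\oplus E_-$ into positive and negative definite subspaces, with projections $\pi_\pm$. We first show that $w\mapsto\pi_+(w\Gamma(x))$ is an isomorphism $\R^2\to E_+$ for each $x\in\Omega$. If $w\Gamma\in E_-$, then $W\geq0$ forces $w\Gamma=0$. Since $X\neq0$, a nonzero $w$ would give $Y=-\kappa X$ for some $\kappa$. Then $K=\kappa H$ and $L=-\kappa K$, which contradicts $D>0$.

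Given $u$, there is therefore a unique smooth $v_*:\Omega\to\R^2$ such that $\Phi_*=v_*\Gamma-U$ takes values in $E_-$. We cut it off to obtain a test map. Let $\eta_i$ equal $1$ for $r_i\leq\epsilon$ and $0$ for $r_i\geq2\epsilon$, with $|\nabla\eta_i|=O(\epsilon^{-1})$. Let $\eta_0$ equal $0$ for $|x|\leq1/\epsilon$ and $1$ for $|x|\geq2/\epsilon$, with $|\nabla\eta_0|=O(\epsilon)$. For small $\epsilon$ put
\begin{equation*}
v_\epsilon=\sum_i\eta_iu_i+\Big(1-\sum_a\eta_a\Big)v_*\,,\qquad\text{so that}\qquad
\pi_+\Phi_\epsilon=\sum_i\eta_i\,\pi_+(u_i\Gamma-U)-\eta_0\,\pi_+U\,.
\end{equation*}
The function $u_i\Gamma-U$ is smooth near $x_i$, while $U=O(|x|^{-1})$ and $\nabla U=O(|x|^{-2})$ at infinity. Hence $\int|\nabla\pi_+\Phi_\epsilon|^2=O(\epsilon)$, where $|\cdot|$ denotes the positive norm on $E_\pm$. Lemma~\ref{lem:energy} now gives
\begin{equation}\label{limit}
4\pi Q(u)=\E(v_\epsilon)+\int|\nabla\pi_-\Phi_\epsilon|^2+O(\epsilon)\,.
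\end{equation}
Letting $\epsilon\to0$ proves part 1.

In part 2 we have $W>0$, and by \eqref{amgm} the integrand of $\E(v)$ is at least
\begin{equation*}
\big(1-|\omh|/\sqrt\I\,\big)\,W^{AB}\nabla v_A\cdot\nabla v_B\,.
\end{equation*}
So $Q\geq0$, and both integrands in \eqref{limit} are pointwise nonnegative. Suppose $Q(u)=0$. On any compact subset of $\Omega$ we have $v_\epsilon=v_*$ and $\Phi_\epsilon=\Phi_*$ for small $\epsilon$, so \eqref{limit} shows that $v_*$ and $\Phi_*$ are constant. Evaluating at infinity gives $\Phi_*=v_*\Gamma_0$. This vector lies in $E_-$, and its square is nonnegative because $W_{00}\geq0$, so it vanishes. As $X_0$ and $Y_0$ are linearly independent, $v_*=0$ and hence $U=0$. Thus $u_i\Gamma_i=0$ for every $i$. This means that $u_i=0$ at each horizon and $u_i\propto(\kappa_i,1)$ at each fixed point. Therefore $\Qh$ has no kernel.
\end{proof}

Propositions~\ref{prop:suff} and~\ref{prop:nec} together show that, for every relaxed configuration,
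\begin{equation}\label{strict}
Q\geq0\quad\Longleftrightarrow\quad\Qh>0\,.
\end{equation}

\section{Moduli space of regular solutions}\label{sec:mod}

\subsection{Classification theorem}

\begin{theorem}\label{thm:class}
For any configuration the following are equivalent.
\begin{enumerate}
\item $K^2+HL>0$ on $\Omega$ and there is no CTC lying over $\Omega$.
\item The bubble matrix $Q$ is positive semidefinite.
\item The reduced bubble matrix $\Qh$ is positive definite.
\item The inequalities of Theorem~\ref{thm:known} hold and, with $\omh$ given by \eqref{omega}, $g^{tt}<0$ on all of $\R\times\Sigma$ and the level sets of $t$ are Cauchy surfaces.
\end{enumerate}
The regular solutions of minimal supergravity are therefore exactly those given by configurations with $\Qh>0$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:loops} and part 1 of Proposition~\ref{prop:nec} give $1\Rightarrow2$. Equation \eqref{strict} gives $2\Rightarrow3$, and Lemma~\ref{lem:cauchy} gives $3\Rightarrow4$. A time function excludes CTC, so $4\Rightarrow1$. By Theorem~\ref{thm:known}, a regular solution comes from a configuration satisfying 1. Conversely, 4 supplies the Cauchy surface that is missing from the second half of Theorem~\ref{thm:known}.
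\end{proof}

We call a configuration, relaxed or not, \emph{positive} if $\Qh>0$.

\medskip
\noindent{\bf Remarks}
\begin{enumerate}
\item By Sylvester's criterion, positivity consists of $k+2l$ polynomial inequalities in the charges and the $1/r_{ij}$. No condition on the points of $\R^3$ remains, and both \eqref{fpineq} and nonnegativity of the mass follow.

\item Condition 2 is closed and condition 3 is open. If the $h_i$ and the nature of each centre are held fixed, the regular solutions thus form a union of connected components of the space of configurations. CTC cannot appear under a continuous deformation in which the centres stay distinct and the horizon areas stay positive. Compare the discussion of regularity for four-dimensional multi-centred solutions in~\cite{MPS}.

\item Positivity does not follow from the previously known conditions. Take two horizons with $r_{12}=1$, $m=-9$ and
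\begin{equation}
(h_1,k_1,\ell_1,m_1)=(2,6,0,-2)\,,\qquad (h_2,k_2,\ell_2,m_2)=(-1,0,-25,118)\,.
\end{equation}
Here $\sigma_{12}=\sigma_{20}=-\sigma_{10}=9$, $\I_1=848$ and $\I_2=1701$, so this is a configuration. Its mass is $3\pi(\ell_1+\ell_2+\frac49m^2)=33\pi$, and
\begin{equation}
K^2+HL=\frac{11}{r_1^2}+25\Big(\frac1{r_2}-\frac1{r_1}\Big)^2+\frac2{r_1}-\frac1{r_2}\,.
\end{equation}
This is plainly positive if $r_1\leq2r_2$. If $r_1>2r_2$, the triangle inequality gives $r_2<1$, and the second term exceeds $25/(4r_2^2)>1/r_2$. So $K^2+HL>0$ on all of $\Omega$. Nevertheless $Q_{22}^{11}=-51/2$, and there must be CTC. One can confirm this at the midpoint of the centres. There $(H,K,L,M)=(2,12,-49,223)$, so $L^2-2KM<0$, hence $\I<0$ and $\partial_\psi$ is timelike. This gives a negative answer to the question in the first remark after Theorem~3 of~\cite{KL}.
\end{enumerate}

We next describe the biaxisymmetric moduli space. By~\cite{BL}, an \emph{allowed rod structure} is equivalent to an ordered list of centres on the $z$-axis, each a fixed point with $h_i=\pm1$ or a horizon with $h_i\in\mathbb{Z}$, such that $\sum_ih_i=1$. Its \emph{moduli space} is the set of positive configurations with these $h_i$ and with $z_1<\dots<z_n$, modulo translations and the gauge transformations \eqref{gauge}.

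\begin{theorem}\label{thm:moduli}
For every allowed rod structure with $k$ fixed points and $l$ horizons, the moduli space is a nonempty real analytic manifold of dimension $k+3l-1$. Moreover, the centres of any positive configuration can be moved to arbitrary nearby positions in $\R^3$ through positive configurations.
\end{theorem}

We prove the local statements here, and nonemptiness in the next two subsections. Apply an independent transformation $T_{c_i}$ to the charges of each centre, keeping $m$ fixed. These \emph{shifts} preserve $h_i$, $\I_i$ and the form of the charges at a fixed point. To first order $\delta(h_i,k_i,\ell_i,m_i)=c_i(0,h_i,-2k_i,-\frac32\ell_i)$, so $\delta\sigma_{ib}=3(c_i-c_b)W_{ib}^{11}$ with $c_0=0$. Hence
\begin{equation}\label{jacobian}
\frac{\partial B_i}{\partial c_j}=3\,Q_{ij}^{11}\,.
\end{equation}
The matrix $(Q_{ij}^{11})$ is a principal submatrix of $\Qh$, so it is invertible at a positive configuration. By the implicit function theorem, any small change of the other parameters can be compensated by shifts. As positivity is an open condition, this proves the last statement of the theorem.

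The condition $m=0$ fixes the gauge completely. The remaining parameters are the $n-1$ separations, the $n$ charges $k_i$, and $(\ell_i,m_i)$ for each horizon. By \eqref{jacobian}, the $n$ analytic equations \eqref{bubble} have independent differentials. The moduli space is thus a manifold of dimension $(2n-1+2l)-n=k+3l-1$, as conjectured in~\cite{BL}.

\subsection{Soliton solutions}

Suppose all centres are fixed points and $m=0$. Then $W_{ij}^{11}=-\frac12h_ih_j(\kappa_i-\kappa_j)^2$ and $\sigma_{ij}=-\frac12h_ih_j(\kappa_i-\kappa_j)^3$. Introduce the quartic polynomial
\begin{equation}\label{P}
P(\kappa_1,\dots,\kappa_n)=\frac12\sum_ih_i\kappa_i^2-\frac1{12}\sum_{i<j}\frac{h_ih_j(\kappa_i-\kappa_j)^4}{r_{ij}}\,.
\end{equation}
One finds that $B_i=\frac32\,\partial P/\partial\kappa_i$ and that the Hessian of $P$ is $2\Qh$. In view of \eqref{strict}, \emph{the positive relaxed configurations with given $h_i$ and $x_i$ and no horizon are exactly the local minima of $P$, and every local minimum is nondegenerate.} For $h_i=\pm1$ these are the regular solitons.

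\begin{lemma}\label{lem:soliton}
For any nonzero real $h_1,\dots,h_n$ with sum $1$, there are points $z_1<\dots<z_n$ on the axis for which $P$ has a local minimum.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being $P=\frac12\kappa_1^2$. We will use the following elementary fact. If continuous functions converge locally uniformly to a function with a strict local minimum, then they eventually have a local minimum. This is seen by minimising over a small closed ball.

For $n\geq2$ put $z_1=y-\delta$, $z_2=y$ and $\kappa'=(\kappa_3,\dots,\kappa_n)$. Then
\begin{gather*}
P=P_0(\kappa')+h_1\Psi(y-\delta,\kappa_1)+h_2\Psi(y,\kappa_2)-\frac{h_1h_2}{12\,\delta}(\kappa_1-\kappa_2)^4\,,\\
\Psi(z,\kappa)=\frac{\kappa^2}2-\frac1{12}\sum_{j\geq3}\frac{h_j(\kappa-\kappa_j)^4}{|z-z_j|}\,,
\end{gather*}
where $P_0$ is the polynomial \eqref{P} for the last $n-2$ centres, and the dependence of $\Psi$ on $\kappa'$ is suppressed. Let $h=h_1+h_2$.

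Suppose first that $h\neq0$. By induction we can choose $y<z_3<\dots<z_n$ so that $P_0+h\Psi(y,\kappa)$ has a local minimum at some $(\kappa_*,\kappa'_*)$, with value $P_*$ and positive definite Hessian form $A$. In particular $\lambda=\Psi_{\kappa\kappa}/h$ is positive there. Change variables to $(w,s)$ by
\begin{equation*}
\kappa_1=\kappa+\frac{h_2}h\,\delta^{1/2}s\,,\qquad\kappa_2=\kappa-\frac{h_1}h\,\delta^{1/2}s\,,\qquad
(\kappa,\kappa')=(\kappa_*,\kappa_*')+\delta^{1/2}w\,.
\end{equation*}
Taylor expansion shows that, locally uniformly as $\delta\to0^+$,
\begin{equation*}
\frac{P-P_*}\delta\to\text{const}+\frac12A(w)+h_1h_2\Big(\frac\lambda2s^2-\frac1{12}s^4\Big)\,.
\end{equation*}
The limit has a strict local minimum at $w=0$, with $s=0$ if $h_1h_2>0$ and $s=\sqrt{3\lambda}$ if $h_1h_2<0$.

Suppose now that $h=0$, so $n\geq3$. By induction choose $z_3<\dots<z_n$ so that $P_0$ has a local minimum at $\kappa_*'$, with value $P_*$ and Hessian form $A>0$. At $\kappa'=\kappa_*'$ consider the cubic $C(\kappa)=\Psi_\kappa(y,\kappa)$. As $y\to-\infty$ we have $C(\pm1)\to\pm1$, and its leading coefficient is eventually negative because $\sum_{j\geq3}h_j=1$. We can therefore fix $y<z_3$ so that $C$ has three distinct real roots. Between two of them, $|C|$ has a strict local maximum at some $\kappa_*$. With
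\begin{equation*}
\kappa_1=\kappa+\delta^{1/3}s\,,\qquad\kappa_2=\kappa\,,\qquad\kappa'=\kappa_*'+\delta^{1/6}w\,,
\end{equation*}
we find, locally uniformly in $(w,s,\kappa)$,
\begin{equation*}
\frac{P-P_*}{\delta^{1/3}}\to\frac12A(w)+h_1C(\kappa)s+\frac{h_1^2}{12}s^4\,.
\end{equation*}
For each $\kappa$ the last two terms have a unique minimum in $s$, whose value is a negative constant times $|C(\kappa)|^{4/3}$. The limit thus has a strict local minimum with $w=0$ and $\kappa=\kappa_*$.

In both cases $P$ has a local minimum for small $\delta>0$.
\end{proof}

Taking all $h_i=\pm1$ proves Theorem~\ref{thm:moduli} for solitons.

\subsection{Black hole solutions}

We add horizons one at a time. In both constructions below the reduced bubble matrix is enlarged to
\begin{equation}\label{block}
\begin{pmatrix}\Qh+O(\epsilon)&O(\epsilon)\\O(\epsilon)&\epsilon R+O(\epsilon^2)\end{pmatrix}.
\end{equation}
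If $\Qh>0$ and $R>0$, the Schur complement shows that this is positive definite for small $\epsilon>0$.

\begin{lemma}\label{lem:horizon}
Consider a positive relaxed configuration. Each of the following changes can be made so that the result is again a positive relaxed configuration, with the positions, the $h_j$ and the nature of the other centres unchanged.
\begin{enumerate}
\item A fixed point is replaced by a horizon with the same position and the same $h_i$.
\item A horizon with $h=0$ is added at any $y\in\Omega$ with $H(y)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, use the gauge $\kappa_i=0$ and replace the charges $(h_i,0,0,0)$ by $(h_i,0,\epsilon h_i,0)$ with $\epsilon>0$. Then $\I_i=\epsilon^3h_i^4>0$. By \eqref{jacobian}, shifts $c_j=O(\epsilon)$ restore the bubble equations. After the overall gauge transformation $T_{-c_i}$, the charges at $x_i$ are again $(h_i,0,\epsilon h_i,0)$, and all other parameters have changed by $O(\epsilon)$. The new row of $\Qh$ consists of inner products with $Y_i=(0,\epsilon h_i,0)$. So the matrix has the form \eqref{block} with
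\begin{equation*}
R=h_i\sum_{b\neq i}\frac{\ell_b}{r_{ib}}=2Q_{ii}^{11}>0\,,
\end{equation*}
evaluated on the original configuration.

For part 2, use the gauge $K(y)=0$, and let $H,L,M$ denote the values of the original functions at $y$. Proposition~\ref{prop:suff} gives $HL=D(y)>0$. Assign to the new centre the charges $\epsilon(0,\nu,H,\mu)$, where $\nu\neq0$ is fixed. We solve the $n$ old bubble equations, together with the new one divided by $\epsilon$, for $\mu$ and the shifts $c_j$ of the old centres. At $\epsilon=0$ a solution is $c_j=0$, $\mu=3\nu L/(2H)$. The Jacobian there is block triangular, with diagonal blocks $3(Q_{ij}^{11})$ and $-H$. The solution therefore persists for small $\epsilon$. The new centre has
\begin{equation*}
\I_{n+1}=\tfrac34\epsilon^4\nu^2\big(H^2-4\nu^2L/H+O(\epsilon)\big)\,,
\end{equation*}
and by \eqref{Wab} the enlarged matrix has the form \eqref{block} with
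\begin{equation*}
R=\begin{pmatrix}\frac12H^2&\nu L\\ \nu L&HL-\nu M\end{pmatrix}.
\end{equation*}
Choosing first $\nu$ and then $\epsilon>0$ small makes $R$, $\I_{n+1}$ and \eqref{block} positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}, nonemptiness]
Given an allowed rod structure, omit the horizons with $h_i=0$ and regard all other centres as fixed points. Lemma~\ref{lem:soliton} provides a positive relaxed configuration with these centres in the required order. Part 1 of Lemma~\ref{lem:horizon} converts the appropriate centres into horizons. On each interval of the axis $H$ is a nonzero rational function of $z$, so part 2 inserts the omitted horizons in their required places. The remaining fixed points have $h_i=\pm1$ and all $h_i$ are integers, so the result is a positive configuration.
\end{proof}

\noindent{\bf Remarks}
\begin{enumerate}
\item Every rod structure counted in~\cite{BL} is thus carried by a smooth, globally hyperbolic solution. In particular, any finite collection of horizons with topologies $S^3$, $S^1\times S^2$ and $L(p,1)$ occurs, since fixed points can be added to make $\sum_i h_i=1$. For $n\geq3$ each of these solutions can be deformed to one with noncollinear centres. For three centres, such solutions were found numerically in~\cite{KL}.

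\item The local conditions together with positive mass are insufficient even for a connected horizon. Take a regular soliton with three centres. Its mass $3\pi\Qh(\kappa)$ is positive, because $\kappa=0$ would make $\Qh$ indefinite. Now apply the construction in part 2 of Lemma~\ref{lem:horizon} with small \emph{negative} $\epsilon$. The bubble equations and the horizon inequality still hold, and \eqref{fpineq} and positivity of the mass persist by continuity. However, the new diagonal block of $\Qh$ is negative definite. Hence the conjecture of~\cite{BL2} does not extend to four centres.
\end{enumerate}

\subsection{Three-charge solitons}

The conjecture of~\cite{ARR}, in its Abelian case, concerns $U(1)^3$ supergravity. The solutions~\cite{BW,BGL,BWrev} involve harmonic functions $H,K^I,L_I,M$ with $I=1,2,3$. The metric is \eqref{fields} with $f^{-3}=Z_1Z_2Z_3$, where $Z_1=L_1+K^2K^3/H$ and cyclically, and
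\begin{equation}
\omega_\psi=M+\frac{K^IL_I}{2H}+\frac{K^1K^2K^3}{H^2}\,,\qquad
\star_3\td\omh=H\td M-M\td H+\tfrac12(K^I\td L_I-L_I\td K^I)\,.
\end{equation}
In this subsection superscripts on $K$ and $\kappa$ are labels. At infinity $H,K^I\to0$, $L_I\to l_I>0$ and $M\to m$. For a soliton, $H$ has nonzero integer residues $h_i$ with sum $1$. The residues of $K^I$, $L_1$ and $M$ are $h_i\kappa_i^I$, $-h_i\kappa_i^2\kappa_i^3$ (and cyclically) and $\frac12h_i\kappa_i^1\kappa_i^2\kappa_i^3$. The bubble equations are linear in the $\kappa_i^1$. Their coefficient matrix, equation (3.6) of~\cite{ARR} up to relabelling, is that of the quadratic form
\begin{equation}
\mathcal{M}(u)=\sum_{i<j}h_ih_j\Big(l_1-\frac{(\kappa_i^2-\kappa_j^2)(\kappa_i^3-\kappa_j^3)}{r_{ij}}\Big)(u_i-u_j)^2
\end{equation}
on $\R^n$ modulo constant vectors.

\begin{theorem}\label{thm:stu}
For a three-charge soliton obeying the bubble equations, $\mathcal{M}$ is positive definite if and only if all $HZ_I>0$ on $\Omega$ and there is no CTC lying over $\Omega$. In that case $g^{tt}<0$ over $\Omega$, with $\omh$ given by \eqref{omega}.
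\end{theorem}

\begin{proof}
Take $E=\R^4$ with $\ip AA=A_2A_3+A_1A_4$, which has signature $(2,2)$, and
\begin{equation*}
X=(H,K^2,K^3,L_1)\,,\qquad Y=(-K^1,L_3,L_2,2M)\,.
\end{equation*}
Expansion gives $\nabla\times\omh=\ip X{\nabla Y}-\ip Y{\nabla X}$, together with
\begin{equation*}
W^{11}=HZ_1\,,\qquad\det W=\I\equiv HZ_1Z_2Z_3-H^2\omega_\psi^2\,.
\end{equation*}
The bubble equations are \eqref{bubble} with $\sigma_{ab}=\ip{X_a}{Y_b}-\ip{Y_a}{X_b}$, and the metric has the form \eqref{metric} with $D^3=\prod_I(HZ_I)$. At each centre $X_i$ is null and $Y_i=-\kappa_i^1X_i$. The constant terms $X_0,Y_0$ are linearly independent, with $W_{00}=\mathrm{diag}(0,l_2l_3)$ and $\sum_i\ip{X_i}{X_0}=\frac12l_1>0$. Finally,
\begin{equation*}
2\Qh(u)=\mathcal{M}(u)+l_1\Big(\sum_ih_iu_i\Big)^2\,,
\end{equation*}
so $\Qh>0$ if and only if $\mathcal{M}>0$.

Suppose $Q\geq0$. The proof of Proposition~\ref{prop:suff} uses only the facts just listed, and gives $HZ_1>0$ and $\I>|\omh|^2$. As $\I$ is symmetric in the three labels, it is also the determinant of a real symmetric matrix with diagonal entry $HZ_2$, and of one with diagonal entry $HZ_3$. These two functions therefore have no zeros on the connected set $\Omega$. They are positive near infinity, hence everywhere. So $g^{tt}<0$ and there are no CTC.

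Conversely, suppose all $HZ_I>0$ and there are no CTC. Lemmas~\ref{lem:loops} and~\ref{lem:energy} hold unchanged. The proof of Proposition~\ref{prop:nec} needs in addition that $\dim E_+=2$ and that $X,Y$ are pointwise independent. The latter holds because $X\neq0$, and $Y=-\kappa X$ would imply $HZ_3=0$. Thus $Q\geq0$. The previous paragraph and part 2 of Proposition~\ref{prop:nec} then give $\Qh>0$.
\end{proof}

\section{Discussion}\label{sec:dis}

Together with~\cite{BL,KL}, Theorem~\ref{thm:class} describes the regular, asymptotically flat, supersymmetric solutions with a spinor-preserving axial symmetry by finitely many explicit equations and inequalities. The global information is carried by one matrix. Its symmetry is equivalent to the bubble equations, and its positivity is equivalent to smoothness and causality of the DOC. Questions such as which black hole has the greatest entropy for given charges~\cite{BL2} thereby become, for each number of centres, optimisation problems over an explicit semialgebraic set.

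Several questions remain. Our proof of necessity uses the absence of all CTC. We have not decided whether the weaker pointwise conditions $D>0$ and $\I>0$ already force $\Qh>0$; the numerical tests of~\cite{ARR} used the sign of $\I$ as their indicator of CTC. Nor have we decided whether $D>0$ alone suffices for solitons, although our example shows that it does not for black holes. The conjecture of~\cite{BL2} for exactly three centres is now a statement about a $4\times4$ matrix, which we have not settled. We have also not counted the connected components of the moduli space of a given rod structure. For solitons this is a problem about the local minima of \eqref{P}.

The two identities use little about the constant terms of the harmonic functions, so we expect a similar criterion for the Kaluza--Klein solutions classified in~\cite{Katona} and for their four-dimensional reductions. The identities do rely on the quartic invariant being a Gram determinant. Supergravities with a general cubic prepotential, and the non-Abelian case of the conjecture of~\cite{ARR}, will therefore need a further idea.

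\end{document}
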